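\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\termdefine}[1]{\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
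\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{An entropy barrier for high girth regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Sachs proved that there are $k$-regular graphs on $n$ vertices with girth $(1-o(1))\log_{k-1}n$. Algebraic constructions do better, but no purely probabilistic one is known to. We show that the supply of examples collapses exactly at this bound. For $c<1$ there are $n^{(1-o(1))kn/2}$ labeled $k$-regular graphs with girth at least $c\log_{k-1}n$. We prove that for every $1<c<2$ and every $k\ge3$ there are at most $n^{(1-\eta)kn/2}$, where $\eta>0$ and $\eta\to c/2$ as $k\to\infty$.

For every $k\ge3$, the number of ways to replace a small random set of edges drops discontinuously at $c=1$, from about $n$ per edge to at most about $n^{1-c/2}$. This exponent cannot be lowered without improving the constant in Moore's bound. We deduce that the largest girth of a $k$-regular spanning subgraph of a sparse random graph is $(1+o(1))\log_{k-1}n$.
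\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A graph has \termdefine{girth} at least $g$ if it has no cycle with fewer than $g$ edges. How large can the girth of a $k$-regular graph on $n$ vertices be? For fixed $k\ge3$, Moore's bound caps it at $(2+o(1))\log_{k-1}n$, and Erd\H{o}s and Sachs \cite{ES} showed in 1963 that $(1-o(1))\log_{k-1}n$ can be achieved. The constant $1$ is not the truth: for suitable degrees, the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} reach $4/3$.

Every construction known to us that passes the constant $1$ rests on algebra. Below that constant, on the other hand, examples are plentiful. Linial and Simkin \cite{LS} showed that for every $c<1$ a random greedy process produces a $k$-regular graph of girth at least $c\log_{k-1}n$, and deduced that there are $(\Omega(n))^{kn/2}$ such labeled graphs. They drew attention to the fact that probabilistic methods had never moved past the Erd\H{o}s--Sachs bound. It is natural to ask whether this reflects a weakness of the analysis or a real change in the set of solutions.

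We show that there is a real change. Let $\mG_k(n,c)$ be the set of $k$-regular graphs on the vertex set $[n]$ with girth at least $c\log_{k-1}n$. Throughout the paper $kn$ is even and $3\le k\le n^{o(1)}$, so the degree may be fixed or may grow with $n$. There are $n^{(1-o(1))kn/2}$ labeled $k$-regular graphs in all, and for $c<1$ the size of $\mG_k(n,c)$ is given by the same expression (see \cite{LS} for fixed $k$, and Lemma~\ref{lem:spread} below). Our main result is that $c=1$ is the exact threshold for this behavior.

\begin{thm}\label{thm:main}
Fix $1<c<2$ and $0<\sigma\le(c-1)/20$. Then
\[
|\mG_k(n,c)|\le n^{(1-\eta+o(1))kn/2},\qquad\text{where }\ 
\eta=\bigl(1-(k-1)^{-\sigma}\bigr)\Bigl(\frac c2-14\sigma\Bigr).
\]
In particular, $\eta$ is bounded away from zero uniformly in $k\ge3$, and if $k\to\infty$ then
\[
|\mG_k(n,c)|\le n^{(1-c/2+o(1))kn/2}.
\]
\end{thm}

Thus, when $k\to\infty$, the exponent jumps at $c=1$ from $1$ to at most $1/2$. Past that point each edge costs a factor of $n^{c/2}$, which is essentially the number of vertices that Moore's bound requires for this girth.

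Theorem~\ref{thm:main} is an obstruction to a large class of arguments. Some methods succeed for an $n^{-o(kn)}$ fraction of all regular graphs, as the local lemma and the process of \cite{LS} do. Others repair a random graph by changing $o(kn)$ edges. Any method of either kind produces $n^{(1-o(1))kn/2}$ graphs, and so cannot improve the Erd\H{o}s--Sachs constant in any degree.

A local version of the jump occurs in every degree, cubic graphs included. For a graph $F$ on $[n]$, let $\comp(F)$ be the number of its \termdefine{completions}, that is, of members of $\mG_k(n,c)$ that contain $F$.

\begin{thm}\label{thm:local}
Let $c$ and $\sigma$ be as in Theorem~\ref{thm:main}, and let $0<\gamma\le1-(k-1)^{-\sigma}$. Let $G\in\mG_k(n,c)$ be arbitrary, and obtain $F$ from $G$ by deleting each edge independently with probability $\gamma$. Then
\[
\E[\log\comp(F)]\le\Bigl(\bigl(1-\tfrac c2+14\sigma\bigr)\gamma+o(1)\Bigr)\frac{kn}{2}\log n .
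\]
\end{thm}

For fixed $k$ we may let $\sigma\to0$ as $\gamma\to0$. So in every graph that beats the Erd\H{o}s--Sachs constant, a deleted edge has on average at most about $n^{1-c/2}<\sqrt n$ replacements. For $c<1$ and a uniformly random $G\in\mG_k(n,c)$ it has $n^{1-o(1)}$ (Remark~\ref{rmk:below}).

\begin{rmk}\label{rmk:sharp}
The exponent $1-c/2$ is optimal unless the constant in Moore's bound can be improved. Suppose that there are arbitrarily large $k$-regular graphs $Y$ of girth $(a-o(1))\log_{k-1}|V(Y)|$, where $a>c$. Lifts of these graphs show that, for infinitely many $n$, both the exponent in Theorem~\ref{thm:main} and the exponent per deleted edge in Theorem~\ref{thm:local} must be at least $1-c/a$ (Section~\ref{ssec:lifts}). Taking $a=2$ gives our assertion. Taking $a=4/3$ shows unconditionally that, for the degrees in \cite{LPS} and $1<c<4/3$, the exponents are at least $1-3c/4$.
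\end{rmk}

Theorem~\ref{thm:main} also shows that the Erd\H{o}s--Sachs constant is the true answer inside a sparse random graph, however cleverly the edges are selected.

\begin{thm}\label{thm:random}
There is an absolute constant $K_0$ with the following property. Suppose that $p\ge K_0k\log n/n$, and that either
\begin{enumerate}
\item $p=n^{-1+o(1)}$, or
\item $k\to\infty$ and $p\le n^{-1/2}$.
\end{enumerate}
Then w.h.p.\footnote{Here \termdefine{w.h.p.}\ means with probability $1-o(1)$ as $n\to\infty$.}\ the largest girth of a $k$-regular spanning subgraph of $G(n,p)$ is $(1+o(1))\log_{k-1}n$.
\end{thm}

We do not improve the bounds on the largest possible girth, and we do not rule out randomized constructions of low entropy. For fixed $k$, Theorem~\ref{thm:main} gives an $\eta$ of order $c-1$. So although Theorem~\ref{thm:local} gives a discontinuity in every degree, we prove that the total count is discontinuous only when $k\to\infty$.

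Earlier work on counting regular graphs by girth concerns $c<1$. Besides \cite{LS}, there are the asymptotic formula of McKay, Wormald and Wysocka \cite{MWW} for $c<1/2$, and the local lemma approach of Lu and Sz\'ekely \cite{LuSz}. We are not aware of an earlier bound of the form $n^{(1-\Omega(1))kn/2}$ for $c>1$ and bounded degree.

The closest precedents concern cycles of \emph{fixed} length and graphs of polynomial degree. Kleitman and Winston \cite{KW} counted $C_4$-free graphs. Kohayakawa, Kreuter and Steger \cite{KKS} studied graphs without short even cycles, and Morris and Saxton \cite{MS} treated $C_{2\ell}$-free graphs using hypergraph containers \cite{BMS,ST}. By \cite{KKS,MS}, the largest $C_{2\ell}$-free subgraph of $G(n,p)$ has $n^{1+1/(2\ell-1)}$ edges, up to logarithmic factors, from $p=n^{-1+1/(2\ell-1)}$ until $p=n^{-(\ell-1)/(2\ell-1)}$. Theorem~\ref{thm:random}(b) is the counterpart of this plateau, and our exponent $1-c/2$ is what their results suggest as $\ell\to\infty$. Our overall plan, supersaturation followed by iterated containers, follows \cite{MS}, as does the use of lifts for lower bounds.

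Their estimates do not apply in our setting. We need cycles of length $\Theta(\log n)$ in graphs of degree as small as $3$, where losing even a factor of $2$ per edge of the cycle is fatal. We avoid such losses by revealing a part $F$ of the graph, and using only cycles that consist of four unrevealed edges and four geodesics of $F$. These cycles are counted by a spectral argument, which rests on the fact that an even distance matrix of a high-girth graph is nearly positive semidefinite. Two applications of the Kleitman--Winston algorithm then take the place of hypergraph containers.

Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:local} from Claim~\ref{clm:shrink}. That claim is proved in Section~\ref{sec:shrink}, except for a supersaturation estimate which occupies Section~\ref{sec:supersat}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:random} and the lower bounds, and Section~\ref{sec:closing} lists some questions.

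\subsection{Notation}

We write
\[
q=k-1,\qquad g=\lceil c\log_q n\rceil .
\]
Note that $g\to\infty$ and $g=O(\log n)$. We often identify a graph with its edge set, and $e(F)$ is its number of edges. Distance in $F$ is $\dist_F$, and $S_j(u)$ is the set of vertices at distance exactly $j$ from $u$ in $F$. The indicator vector of a set $S$ is $\one_S$, and $\one$ is the all-ones vector. Inequalities between matrices are entrywise.

Asymptotic notation refers to $n\to\infty$ with $c$, $\sigma$ and the function $k(n)$ fixed, and is uniform in everything else. We always take $n$ to be large. We write $x\lesssim y$ when $x\le n^{o(1)}y$. This notation absorbs fixed powers of $k$ and of $\log n$.

\section{Counting high-girth graphs: proofs of Theorems~\ref{thm:main} and~\ref{thm:local}}\label{sec:main}

In Sections~\ref{sec:main}--\ref{sec:supersat} we fix $1<c<2$ and $0<\sigma\le(c-1)/20$, and set
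\[
h=\Bigl\lfloor\frac{g-1}{2}\Bigr\rfloor,\qquad \Lambda=n^{\sigma},\qquad \Delta=n^{1-c/2+12\sigma},\qquad L=k\log^2n .
\]
Let $F$ be a graph on $[n]$ with maximum degree at most $k$ and girth at least $g$.

\begin{definition}
A vertex $u$ is \termdefine{rich} if $|S_h(u)|\ge q^h/\Lambda$. A pair of vertices is \termdefine{available} if both are rich and their distance in $F$ is at least $g-1$. An \termdefine{extension} of $F$ is a set $M$ of available pairs, with maximum degree at most $k$, such that $F\cup M$ has girth at least $g$.
\end{definition}

Since $|S_1(u)|\le k\le\frac32q$ and $|S_{j+1}(u)|\le q|S_j(u)|$ for $j\ge1$, we have the following.

\begin{obs}\label{obs:spheres}
Let $1\le j\le h$. Every vertex $u$ satisfies $|S_j(u)|\le\frac32q^j$, and every rich vertex satisfies $|S_j(u)|\ge q^j/\Lambda$.
\end{obs}

Both theorems follow from the next proposition, which assumes nothing further about $F$.

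\begin{prop}\label{prop:extensions}
For every $m$, the graph $F$ has at most $e^{O(n)}\Delta^m$ extensions with $m$ edges.
\end{prop}

For comparison, the number of all graphs on $[n]$ with $m$ edges is at most
\begin{equation}\label{eq:trivial}
n^{2m}/m!\le e^n n^m .
\end{equation}

\subsection{Confining the missing edges}

The following claim says that in a large set of available pairs with bounded degrees, a substantial part can be ruled out at a small cost in information. We prove it in Section~\ref{sec:shrink}.

\begin{clm}\label{clm:shrink}
Let $D\ge\Delta$ be an integer. Let $C$ be a graph of available pairs with maximum degree at most $D$ and $e(C)\ge nD/L$. Then there is a family $\mX$ of subsets of $C$ such that:
\begin{enumerate}
\item $\log|\mX|\lesssim n/\Lambda^5$;
\item every $X\in\mX$ has size $|X|\gtrsim nD/\Lambda^2$;
\item every extension of $F$ is disjoint from some $X\in\mX$.
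\end{enumerate}
\end{clm}

\begin{proof}[Proof of Proposition~\ref{prop:extensions}]
Given an extension $M$, we run the following procedure. Start with the graph $K$ of all available pairs, with $Z=\emptyset$, and with $D$ the least power of $2$ that is at least $n$. While $D\ge\Delta$, let $C$ be an inclusion-maximal subgraph of $K$ with maximum degree at most $D$, chosen by a rule that does not depend on $M$.
\begin{itemize}
\item If $e(C)\ge nD/L$, take the family $\mX$ that Claim~\ref{clm:shrink} assigns to $C$ and $D$. Choose $X\in\mX$ disjoint from $M$, and remove it from $K$.
\item Otherwise, at most $2n/L$ vertices have degree $D$ in $C$. Add them to $Z$, remove from $K$ all edges that meet them, and halve $D$.
\end{itemize}
In the second case, the maximality of $C$ implies that what remains of $K$ lies in $C$, and so has fewer than $nD/L\le nD/2$ edges. Hence $e(K)\le nD$ holds throughout, and the final graph $K$ has at most $n\Delta$ edges.

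The parameter $D$ takes $O(\log n)$ values. For each of them there are $\lesssim\Lambda^2$ steps of the first kind, by part (b) of the claim. The sets $X$ chosen in these steps determine the whole run. By part (a), there are therefore at most $\exp(n^{1-3\sigma+o(1)})$ possibilities for the final $K$.

Every edge of $M$ either lies in the final $K$ or meets $Z$. At most $k|Z|=O(kn\log n/L)=O(n/\log n)$ edges of $M$ meet $Z$, so $M\setminus K$ can be chosen in $e^{O(n)}$ ways. Finally, the number of choices for $M\cap K$ is at most
\[
\sum_{j\le m}\frac{(n\Delta)^j}{j!}\le e^n\Delta^m .\qedhere
\]
\end{proof}

\subsection{Counting completions}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $m$ be the number of deleted edges, and let
\[
\xi=\sum_{u\text{ not rich}}\bigl(k-\deg_F(u)\bigr).
\]
A completion adds $m$ edges to $F$. Some number $j\le\xi$ of them meet a vertex that is not rich, and the others form an extension. By \eqref{eq:trivial} and Proposition~\ref{prop:extensions},
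\begin{equation}\label{eq:comp}
\comp(F)\le\sum_{j\le\min\{m,\xi\}}e^nn^j\cdot e^{O(n)}\Delta^{m-j}\le e^{O(n)}\Delta^mn^{\xi}.
\end{equation}

We have $\E[m]=\gamma kn/2$. To estimate $\E[\xi]$, fix an edge $uv$ of $G$ and condition on its deletion. Since $2h<g$, the paths of length $h$ in $G$ that start at $u$ and avoid $uv$ form a $q$-ary tree, and their endpoints are distinct vertices at distance $h$ from $u$. Let $W$ be the number of these paths that survive in $F$. Then $|S_h(u)|\ge W$. Moreover, $W$ is the size of the $h$-th generation of a Galton--Watson process with offspring distribution $\mathrm{Bin}(q,\tau)$, where $\tau=1-\gamma\ge q^{-\sigma}$. Therefore
\[
\E[W]=(\tau q)^h,\qquad \frac{\Var(W)}{\E[W]^2}\le\nu:=\frac{1-\tau}{\tau q-1}.
\]
As $h<\frac c2\log_qn$, we have $\E[W]\ge q^hn^{-c\sigma/2}$, and so $q^h/\Lambda=o(\E[W])$. By the one-sided Chebyshev inequality, the conditional probability that $u$ is not rich is at most $(1+o(1))\nu/(1+\nu)$. Bernoulli's inequality gives
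\[
\frac{\nu}{1+\nu}=\frac{\tau^{-1}-1}{q-1}\le\frac{q^\sigma-1}{q-1}\le\sigma .
\]
Summing over the $kn$ ordered pairs $(u,v)$, we obtain $\E[\xi]\le(\sigma+o(1))\gamma kn$. The theorem follows by taking logarithms and expectations in \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\mG_k(n,c)$ is nonempty. Let $G$ be a uniformly random member, and obtain $F$ by deleting each edge with probability $\gamma$. Write $H$ for Shannon entropy. Revealing $e(F)$ first and using \eqref{eq:trivial}, we see that $H(F)\le\E[e(F)]\log n+O(n)$. Also $H(G\mid F)\le\E[\log\comp(F)]$. Since $H(G)\le H(F)+H(G\mid F)$,
\begin{equation}\label{eq:chain}
\log|\mG_k(n,c)|\le(1-\gamma+o(1))\frac{kn}{2}\log n+\E[\log\comp(F)].
\end{equation}
Theorem~\ref{thm:local} with $\gamma=1-q^{-\sigma}$ now gives the first bound. We have $c/2-14\sigma>0.3$, so $\eta>0.3(1-2^{-\sigma})$. If $k\to\infty$ then $\eta\to c/2-14\sigma$, and $\sigma$ may be taken arbitrarily small.
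\end{proof}

\begin{rmk}\label{rmk:below}
Inequality \eqref{eq:chain} holds for every $c>0$. For $c<1$, together with Lemma~\ref{lem:spread}, it gives $\E[\log\comp(F)]\ge(\gamma-o(1))\frac{kn}{2}\log n$ when $G$ is uniformly random.
\end{rmk}

\section{Proof of Claim~\ref{clm:shrink}}\label{sec:shrink}

\subsection{Two tools}

The first tool is a form of the Kleitman--Winston algorithm \cite{KW}; see also the survey \cite{Sam}.

\begin{lem}\label{lem:KW}
Let $\Gamma$ be a graph on $N$ vertices and let $s,\theta>0$. Suppose that deleting fewer than $s$ vertices always leaves a vertex of degree at least $\theta$. Then there is a family of at most $(N+1)^{s/\theta+1}$ vertex sets, each of size at least $s/2$, such that every independent set of $\Gamma$ is disjoint from one of them.
\end{lem}

\begin{proof}
Order the vertices, and let $I$ be independent. While fewer than $s$ vertices have been deleted, consider the first vertex $x$ of maximum degree in the remaining graph. If $x\notin I$, delete it. If $x\in I$, record it, and delete it together with its remaining neighbors.

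Each recording step deletes more than $\theta$ vertices, so at most $s/\theta+1$ vertices are recorded. The set of recorded vertices determines the run. The deleted vertices that were not recorded lie outside $I$. There are at least $s/2$ of them, since each recording step deletes at least one.
\end{proof}

The second tool concerns the matrix $A_j$ whose $(u,v)$ entry is $1$ if $\dist_F(u,v)=j$ and $0$ otherwise.

\begin{lem}\label{lem:psd}
If $2\le j\le h$ is even, then $\tA_j:=A_j+2jq^{j/2}I$ is positive semidefinite.
\end{lem}

\begin{proof}
Attach infinite trees to the vertices of degree less than $k$, so as to obtain a $k$-regular graph $\widehat F$. This creates no cycles and changes no distances between vertices of $F$. Since $2j<g$, two vertices of $\widehat F$ are joined by one non-backtracking walk of length $j$ if their distance is $j$, and by none otherwise.

The operator that counts these walks is $p_j(\widehat A)$, where $\widehat A$ is the adjacency operator of $\widehat F$, $p_1(x)=x$, $p_2(x)=x^2-k$, and $p_{i+1}(x)=xp_i(x)-qp_{i-1}(x)$ for $i\ge2$. As is well known (see, e.g., \cite{ABLS}), in terms of the Chebyshev polynomials of the second kind,
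\[
p_j(2\sqrt q\,x)=q^{j/2}\bigl(U_j(x)-q^{-1}U_{j-2}(x)\bigr).
\]
For $|x|\le1$ we have $|U_i(x)|\le i+1$. For $|x|\ge1$ and even $j$ we have $U_j(x)\ge U_{j-2}(x)\ge0$. Hence $p_j\ge-2jq^{j/2}$ on the real line. By the spectral theorem $p_j(\widehat A)+2jq^{j/2}I$ is positive semidefinite, and $\tA_j$ is a principal submatrix of it.
\end{proof}

\subsection{Links and conflicts}

Let $b$ be the least even integer with $q^b\ge\Lambda^5$, and let $r$ be the largest even integer with $2r+2b+4<g$. Both lie between $2$ and $h$, and
\begin{equation}\label{eq:BQ}
B:=q^b=n^{5\sigma+o(1)},\qquad Q:=q^r=n^{c/2-5\sigma+o(1)}.
\end{equation}
We abbreviate
\[
A=A_r,\qquad \lambda=2r\sqrt Q,\qquad \tA=\tA_r=A+\lambda I .
\]
By Observation~\ref{obs:spheres}, for $j\in\{b,r\}$ every row sum of $\tA_j$ is at most $2q^j$, and the row sum at a rich vertex is at least $q^j/\Lambda$.

Call a vertex set $S$ \termdefine{sparse} if $\one_S^{T}A\one_S\le2\lambda|S|$. In other words, $S$ contains at most $\lambda|S|$ unordered pairs at distance $r$.

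Let $C$ and $D$ be as in the claim, and let $d=\lceil D/L\rceil$. The degrees of $C$ are at most $D$ and sum to at least $2nD/L$, so at least $n/L$ vertices have degree at least $d$. For each of these fix a set of $d$ neighbors in $C$. Either at least half of these sets contain a sparse subset of size at least $d/8$, or at least half do not. We thus obtain a set $V'$ of at least $n/(2L)$ vertices, and for each $v\in V'$ a set $N_v$ of neighbors of $v$ in $C$, such that one of the following holds.
\begin{itemize}
\item \termdefine{The sparse case}: every $N_v$ is sparse, and $d/8\le|N_v|\le d$.
\item \termdefine{The clustered case}: every $N_v$ has size $d$, and has no sparse subset of size at least $d/8$.
\end{itemize}
All vertices of $V'$ and of the sets $N_v$ are rich, because they lie on edges of $C$.

\begin{definition}
A \termdefine{link} is a quadruple $(u,v,v',u')$ with $v,v'\in V'$, $\dist_F(v,v')=b$, $u\in N_v$ and $u'\in N_{v'}$. Its \termdefine{end edges} are $uv$ and $u'v'$. Two links $(u,v,v',u')$ and $(x,w,w',x')$ \termdefine{conflict} if $\dist_F(u,x)=\dist_F(u',x')=r$. We denote the set of links by $\mP$.
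\end{definition}

The two end edges of a link are distinct. Otherwise $u=v'$, and the available pair $uv$ would be at distance $b<g-1$.

\begin{obs}\label{obs:conflict}
An extension $M$ cannot contain all the end edges of two conflicting links.
\end{obs}

\begin{proof}
If it did, consider the closed walk in $F\cup M$ through $u,v,v',u',x',w',w,x,u$. It alternates between edges of $M$ and geodesics of $F$, the latter of lengths $b,r,b,r$. As $M$ is disjoint from $F$, the walk never backtracks. It therefore contains a cycle of length at most $2r+2b+4<g$.
\end{proof}

We next count the links. Let $\Pi=\one_{V'}^TA_b\one_{V'}$ be the number of ordered pairs in $V'$ at distance $b$. By Lemma~\ref{lem:psd} and the Cauchy--Schwarz inequality for the form $\tA_b$,
\[
\Pi+2b\sqrt B\,|V'|=\one_{V'}^T\tA_b\one_{V'}\ge\frac{(\one_{V'}^T\tA_b\one)^2}{\one^T\tA_b\one}\ge\frac{(|V'|B/\Lambda)^2}{2nB}\ge\frac{|V'|B}{4L\Lambda^2}.
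\]
Since $\sqrt B\ge\Lambda^{5/2}$, the term $2b\sqrt B|V'|$ is negligible. Hence $\Pi\gtrsim nB/\Lambda^2$, and
\begin{equation}\label{eq:links}
|\mP|\ge\frac{\Pi d^2}{64}\gtrsim\frac{nD^2B}{\Lambda^2}.
\end{equation}

Two random vertices are at distance $r$ with probability roughly $Q/n$, so one expects about $|\mP|^2Q^2/n^2$ conflicts. The next claim, proved in Section~\ref{sec:supersat}, says that nearly this many are forced.

\begin{clm}\label{clm:supersat}
Every set $\mP'\subseteq\mP$ with $|\mP'|\ge|\mP|/2$ contains at least
\[
T:=\frac{|\mP|^2Q^2}{256\,n^2\Lambda^4}
\]
ordered pairs of conflicting links.
\end{clm}

\subsection{Ruling out links, and then edges}

\begin{proof}[Proof of Claim~\ref{clm:shrink}]
Apply Lemma~\ref{lem:KW} to the conflict graph on $\mP$, which has at most $n^4$ vertices. By Claim~\ref{clm:supersat} we may take $s=|\mP|/2$ and $\theta=T/|\mP|$. Then
\[
\frac s\theta=\frac{128\,n^2\Lambda^4}{Q^2}=n^{2-c+14\sigma+o(1)}\le n^{1-6\sigma+o(1)}.
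\]
(This is the step that requires $c>1$.) We obtain a family of at most $\exp(n^{1-6\sigma+o(1)})$ sets $\mR\subseteq\mP$, each of size at least $|\mP|/4$. If $M$ is an extension, then by Observation~\ref{obs:conflict} the links with both end edges in $M$ form an independent set. So for some $\mR$ in the family, no link of $\mR$ has both end edges in $M$.

For each $\mR$ in the family, define a graph $\Gamma_\mR$ whose vertices are the edges of $C$. Two of them are adjacent if they are the end edges of a link in $\mR$. We have just seen that for every extension $M$, the set $M\cap C$ is independent in some $\Gamma_\mR$.

A pair of edges of $C$ arises from at most $8$ links, so $\Gamma_\mR$ has at least $|\mP|/32$ edges. It has at most $nD/2$ vertices. Its maximum degree is at most $2\cdot\frac32B\cdot D=3BD$, since a neighbor of an edge is specified by an endpoint $v$ of that edge, a vertex $v'\in S_b(v)$, and an edge of $C$ at $v'$. Deleting fewer than $|\mP|/(192BD)$ vertices thus leaves at least $|\mP|/64$ edges. We may therefore apply Lemma~\ref{lem:KW} to $\Gamma_\mR$ with
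\[
s=\frac{|\mP|}{192BD},\qquad\theta=\frac{|\mP|}{16nD},\qquad\frac s\theta=\frac{n}{12B}\le\frac n{\Lambda^5}.
\]
Let $\mX$ be the union of the resulting families over all $\mR$. Parts (a) and (c) of the claim are immediate. Part (b) holds because $s/2\gtrsim nD/\Lambda^2$ by \eqref{eq:links}.
\end{proof}

\section{Proof of Claim~\ref{clm:supersat}}\label{sec:supersat}

For a set $\mS$ of links, let $R=R(\mS)$ be the $n\times n$ matrix whose $(u,u')$ entry is the number of links in $\mS$ that begin with $u$ and end with $u'$. The number of ordered conflicting pairs in $\mS$ is
\[
\sum_{u,u',x,x'}R_{uu'}R_{xx'}A_{ux}A_{u'x'}=\tr(R^TARA).
\]
If $A$ is replaced by $\tA$, the trace is easy to bound from below. By Lemma~\ref{lem:psd}, $\tA$ has a symmetric square root, and $\tr(R^T\tA R\tA)$ is the squared Frobenius norm of $\tA^{1/2}R\tA^{1/2}$. This norm is at least the Rayleigh quotient of that matrix at the vector $\tA^{1/2}\one$. Write $y=\tA\one$. The first and last vertices of every link are rich, so $y^TRy\ge|\mS|(Q/\Lambda)^2$. Therefore
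\begin{equation}\label{eq:rayleigh}
\tr(R^T\tA R\tA)\ge\Bigl(\frac{y^TRy}{\one^T\tA\one}\Bigr)^2\ge\frac{|\mS|^2Q^2}{4n^2\Lambda^4}.
\end{equation}

It remains to remove the contribution of the diagonal $\lambda I$. In the sparse case this contribution is small compared with the right side of \eqref{eq:rayleigh}. In the clustered case it may be much larger, but it is then dominated by the conflicts themselves.

\subsection{The sparse case}

Let $R=R(\mP')$. By \eqref{eq:rayleigh}, $\tr(R^T\tA R\tA)\ge16T$. Let $R_0=R(\mP)$. This matrix is symmetric and $0\le R\le R_0$, so
\begin{equation}\label{eq:error}
\tr(R^T\tA R\tA)-\tr(R^TARA)=\lambda\tr(R^T\tA R)+\lambda\tr(RAR^T)\le2\lambda\tr(R_0\tA R_0).
\end{equation}

Column $u'$ of $R_0$ is a sum of vectors $\one_{N_v}$, one for each pair $(v,v')$ in $V'$ with $\dist_F(v,v')=b$ and $u'\in N_{v'}$. Let $a(u')$ be the number of such pairs. The vertex $v'$ is a neighbor of $u'$ in $C$, so $a(u')\le\frac32BD$. By \eqref{eq:links}, we also have $\sum_{u'}a(u')\le\Pi d\le64|\mP|/d$.

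Since $N_v$ is sparse, $\one_{N_v}^T\tA\one_{N_v}\le3\lambda d$. The triangle inequality for the seminorm $x\mapsto(x^T\tA x)^{1/2}$ gives
\[
\tr(R_0\tA R_0)\le3\lambda d\sum_{u'}a(u')^2\le288\,\lambda BD|\mP| .
\]
As $\lambda^2\lesssim Q$, the right side of \eqref{eq:error} is $\lesssim QBD|\mP|$. By \eqref{eq:links}, \eqref{eq:BQ} and $D\ge\Delta$, its ratio to $T$ is
\[
\lesssim\frac{n^2\Lambda^4BD}{Q|\mP|}\lesssim\frac{n\Lambda^6}{QD}\le n^{-\sigma+o(1)}.
\]
Hence $\tr(R^TARA)\ge(16-o(1))T\ge T$.

\subsection{The clustered case}

A \termdefine{left line} is the set of all links with given last three coordinates, and a \termdefine{right line} is the set of all links with given first three coordinates. The free coordinate identifies each line with one of the sets $N_v$. The lines of each kind partition $\mP$ into $|\mP|/d$ sets of size $d$. Two links on a line are \termdefine{partners} on that line if their free coordinates are at distance $r$ in $F$.

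We prune $\mP'$ as follows. As long as some remaining link has fewer than $\lambda$ remaining partners on one of its two lines, delete it and charge it to that line.

Consider the links charged to a given line, in the order of their deletion. Each has fewer than $\lambda$ partners among the later ones. They therefore correspond to a sparse subset of some $N_v$, so there are fewer than $d/8$ of them. In total, at most $2\cdot(|\mP|/d)\cdot(d/8)=|\mP|/4$ links are deleted. The set $\mS$ of surviving links thus has size at least $|\mP|/4$.

Let $R=R(\mS)$. The entry $(AR)_{uu'}$ counts the links $(x,v,v',u')\in\mS$ with $\dist_F(u,x)=r$. Every link $(u,v,v',u')\in\mS$ has at least $\lambda$ partners in $\mS$ on its left line, and these are of the required form, with the same pair $(v,v')$. Hence $AR\ge\lambda R$. In the same way, the right lines give $RA\ge\lambda R$. It follows that $\tA R\le2AR$ and $R\tA\le2RA$, and so
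\[
\tA R\tA\le2AR\tA\le4ARA .
\]
Since $R$ is nonnegative, \eqref{eq:rayleigh} now yields
\[
\tr(R^TARA)\ge\frac14\tr(R^T\tA R\tA)\ge\frac14\cdot\frac{(|\mP|/4)^2Q^2}{4n^2\Lambda^4}=T .
\]
This completes the proof of Claim~\ref{clm:supersat}. \qed

\section{High girth in random graphs: proof of Theorem~\ref{thm:random}}\label{sec:lower}

\subsection{Below the threshold}

We need a strengthening of the enumeration in \cite{LS}. It is a routine consequence of the local lemma for random matchings of Lu and Sz\'ekely \cite{LuSz}, together with the standard estimate for events conditioned on its conclusion (cf.\ \cite{HSS}).

\begin{lem}\label{lem:spread}
Fix $0<c<1$. Then $\mG_k(n,c)$ is nonempty, and a uniformly random $G\in\mG_k(n,c)$ satisfies $\Prob[S\subseteq G]\le(6k/n)^{|S|}$ for every set $S$ of pairs. In particular, $|\mG_k(n,c)|\ge(n/6k)^{kn/2}$.
\end{lem}

\begin{proof}
We use the configuration model: a uniformly random perfect matching on $N=kn$ points, which are grouped into $n$ cells of size $k$. For a partial matching $J$, let $\mA_J$ be the event that the random matching contains $J$. Two partial matchings \termdefine{clash} if their union is not a matching. By \cite[Theorem 3]{LuSz}, conditioning on the non-occurrence of events $\mA_{J'}$, where no $J'$ clashes with $J$, does not increase the probability of $\mA_J$.

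Call $J$ \termdefine{bad} if it projects to a cycle of length less than $g$, loops and double edges included. For bad $J$ let $x_J=2\Prob[\mA_J]$. A given point is covered by at most $N^{\ell-1}q^\ell$ bad matchings with $\ell$ pairs, and each of these has probability at most $2N^{-\ell}$. Thus the sum of $x_J$ over the bad $J$ that cover a given point is at most $8q^{g-1}/N\le\delta:=8n^{c-1}$. Clashing matchings share a point, so every partial matching $J$ satisfies
\begin{equation}\label{eq:lll}
\prod_{J'\text{ bad, clashing with }J}(1-x_{J'})\ge(1-\delta)^{2|J|}.
\end{equation}
For bad $J$ this is at least $1/2$, so the lopsided local lemma \cite{ErSp} applies. It shows that with positive probability no bad event occurs. Its proof also shows that each bad event $\mA_J$ has probability at most $x_J$, conditioned on the non-occurrence of any set of other bad events.

Now fix any partial matching $J$. Let $\mE_1$ be the event that no bad matching clashing with $J$ appears, and let $\mE_2$ be the event that no other bad matching appears. By \eqref{eq:lll},
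\[
\Prob[\mA_J\mid\mE_1\cap\mE_2]\le\frac{\Prob[\mA_J\mid\mE_2]}{\Prob[\mE_1\mid\mE_2]}\le\frac{\Prob[\mA_J]}{(1-\delta)^{2|J|}}.
\]
Moreover, $\Prob[\mA_J]^{-1}=\prod_{i<|J|}(N-2i-1)\ge\prod_{i<|J|}(N/2-i)\ge(N/2e)^{|J|}$. Conditioned on $\mE_1\cap\mE_2$, the projected graph is uniform on $\mG_k(n,c)$. A set $S$ of pairs is the projection of at most $k^{2|S|}$ partial matchings of size $|S|$. The first assertion follows because $2e<6$, and the last one follows by taking $S$ to be a member of $\mG_k(n,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We use the following theorem of Frankston, Kahn, Narayanan and Park \cite[Theorem 1.6]{FKNP}. Let $\mathcal H$ be a family of sets of size at most $\ell$, in which every set $S$ is contained in at most a $\kappa^{-|S|}$ fraction of the members. Then a random subset of the ground set with density $K_1\kappa^{-1}\log\ell$ contains a member of $\mathcal H$ with probability tending to $1$ as $\ell\to\infty$, where $K_1$ is an absolute constant.

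By Lemma~\ref{lem:spread}, for each fixed $c<1$ this applies to $\mG_k(n,c)$ with $\kappa=n/6k$ and $\ell=kn/2$. So if $K_0$ is large enough, w.h.p.\ $G(n,p)$ contains a member of $\mG_k(n,c)$.

Now fix $1<c<2$. The expected number of members of $\mG_k(n,c)$ in $G(n,p)$ is $|\mG_k(n,c)|\,p^{kn/2}$. By Theorem~\ref{thm:main}, this is at most $n^{(-\eta+o(1))kn/2}$ in case (a), and at most $n^{((1-c)/2+o(1))kn/2}$ in case (b). Both bounds tend to zero.
\end{proof}

\subsection{Above the threshold}\label{ssec:lifts}

We now justify Remark~\ref{rmk:sharp}. Let $Y$ be a $k$-regular graph of girth at least $c\log_{k-1}n$, where $n=t|V(Y)|$. A \termdefine{lift} of $Y$ is obtained by replacing each vertex by $t$ copies, and each edge by a perfect matching between the corresponding sets of copies. A cycle in a lift projects to a closed non-backtracking walk in $Y$, so every lift belongs to $\mG_k(n,c)$. Hence
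\[
|\mG_k(n,c)|\ge(t!)^{e(Y)}\ge(t/e)^{kn/2}.
\]
Next, delete each edge of a lift with probability $\gamma$, obtaining $F$. If $m$ edges are deleted above some edge of $Y$, they can be replaced in $m!$ ways. Since $\log m!\ge m\log(m/e)$, and the latter function is convex,
\[
\E[\log\comp(F)]\ge\gamma\,\frac{kn}{2}\log\frac{\gamma t}{e}.
\]
If $Y$ has girth $(a-o(1))\log_{k-1}|V(Y)|$ with $a>c$, we may take $t=n^{1-c/a-o(1)}$. This gives both lower bounds in the remark.

\section{Concluding remarks and open problems}\label{sec:closing}

\begin{itemize}
\item We expect the total count to jump at $c=1$ in every fixed degree. Lifts and their relabelings suggest the conjecture that for $k\ge3$ and $1<c<2$,
\[
|\mG_k(n,c)|\le n!\cdot n^{(1-c/2+o(1))(k/2-1)n}.
\]
Our method cannot give this. It begins to save only after revealing a subgraph that already has more than $n$ paths of length $g$ from a typical vertex. For fixed $k$ and $c$ close to $1$, such a subgraph contains almost all the edges.

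\item Where exactly does the transition take place? A random $k$-regular graph has about $(k-1)^g/g$ cycles shorter than $g$. If these behaved like a Poisson variable, their absence would cost $e^{-\Theta(n\log n)}$ when $(k-1)^g$ is of order $n\log^2n$. We do not know whether this heuristic locates the transition correctly.

\item Regularity enters our proof through Lemma~\ref{lem:psd}, which is stated in terms of the maximum degree. It would be good to have a version of Theorem~\ref{thm:main} for all graphs of average degree $k$.

\item The large families that we know for $c>1$ come from lifts of much smaller graphs. Is a typical member of $\mG_k(n,c)$ with $c>1$ close to such a lift? If so, high-girth graphs beyond the Erd\H{o}s--Sachs bound would be not only scarce but also structured.
\end{itemize}

\end{document}
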